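# Ladder boxes and hyperlogarithms without compatibility graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panzer proved that massless three-point graphs of vertex-width three, and all minors of box ladders with two lightlike legs, evaluate to multiple polylogarithms to all orders in $\varepsilon$, with explicit alphabets and multiple zeta values as constants. We give a simpler proof of both theorems. One invariant is carried along as edges are added: locally, the partial integral is a sum of three functions, each singular on only one of three distinguished planes. This replaces compatibility graphs and Landau varieties. The alphabet is read off from ten planes and a quadric in $\mathbb P^3$, and no computer calculation is needed.

# 1 Introduction

## 1.1 Motivation

When a polylogarithm is integrated over one variable, a new singularity can arise wherever two of its singular points collide. One would therefore expect the partial integrals of a Feynman graph to acquire ever more singularities as edges are added. For two infinite families of graphs, Panzer [18] showed that they do not.

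- **Question 1.** Why does the set of singularities stop growing?
- **Question 2.** Where do the eighteen letters of the ladder boxes come from?

Both questions have short answers. The only collisions that could enlarge the set occur between singular points that belong to different local summands of the integrand, so they pinch no contour. The letters record when a moving plane passes through one of fourteen points or touches a fixed quadric or conic.

## 1.2 Background

**Feynman integrals.** Let $G$ be a connected graph with massless edges, Symanzik polynomials $\psi,\varphi$ and indices $a_e$. Put $\omega=\sum_e a_e-\frac D2\deg\psi$. The Feynman integral of $G$ is $\Gamma(\omega)/\prod_e\Gamma(a_e)$ times
$$
I_G=\int\frac{\Omega}{\psi^{D/2}}\Big(\frac\psi\varphi\Big)^{\omega}\prod_e\alpha_e^{a_e-1},\tag{1.1}
$$
where $\Omega$ is the projective volume form and all $\alpha_e>0$. We continue $I_G$ meromorphically in $(a,D/2)$, and set it to zero if it converges nowhere.

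**Polylogarithms.** An *alphabet* $S$ is a finite set of irreducible polynomials over $\mathbb Q$, called *letters*. Let $\mathcal L(S)$ be the $\mathbb C$-algebra of homotopy invariant iterated integrals of the forms $d\log f$, $f\in S$ [11]. Adjoining the variables and all $1/f$ gives the algebra $\mathcal B(S)$ of *polylogarithms*.

Let $\mathcal Z$ be the $\mathbb Q$-algebra of multiple zeta values (MZV), and order the variables as $x_1\ll\dots\ll x_n$. We write $\mathcal A(S)$ for the $\mathcal Z$-algebra generated by the variables, the $1/f$, and the iterated integrals of integrable words with rational coefficients. These integrals are based at the origin, with $x_1\to0$ regularized first. This algebra is $\mathcal Z\otimes\mathscr B_0^{\mathcal O}(S)$ in [18].

**Earlier work.** Integration with hyperlogarithms is due to Brown [6, 7], who also introduced compatibility graphs and treated the periods of vertex-width three [8]. Panzer derives recursions for *forest functions* from Dodgson identities [18, §§2.4–2.5]. He bounds their singularities by a refined compatibility graph algorithm, which he justifies with Whitney stratifications and Landau varieties [18, §§3.6.4–3.6.6]. For two off-shell legs, the last reductions and the constants are checked by computer. Minors are handled through minor-closedness of linear reducibility [5]; see also [14]. On-shell ladders have since been computed to five loops [10], but we know of no other proof for all loop orders.

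## 1.3 Overview

**Definition 1.1.** A meromorphic function of $(a,D/2)$ *expands in* an algebra $\mathcal A$ if, at every integer point, it becomes holomorphic with Taylor coefficients in $\mathcal A$ after multiplication by a product of affine linear forms over $\mathbb Q$.

Superfluous linear factors can be cancelled without leaving $\mathcal A$. Hence the Laurent coefficients in $\varepsilon$ lie in $\mathcal A$ along every line $D\in2\mathbb N-2\varepsilon$, $a_e\in\mathbb Z+\mathbb Q\varepsilon$ on which the function is defined.

A graph with three external vertices is *3-constructible* if its edges can be ordered so that, for each $n$, at most three vertices of the first $n$ edges are external or meet a later edge. In the box ladder $B_n$, the momenta $p_1,p_2$ enter at the first rung and $p_3,p_4$ at the last, with $p_1,p_4$ on the same rail. Put $s=(p_1+p_2)^2$, $t=(p_1+p_4)^2$ and
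$$
\begin{aligned}
S_\triangle&=\{z,\ \bar z,\ 1-z,\ 1-\bar z,\ z-\bar z,\ 1-z-\bar z,\ 1-z\bar z,\ z\bar z-z-\bar z\},\\
S_\square&=S_\triangle\cup\{x+z-z\bar z,\ x+\bar z-z\bar z\}\\
&\qquad\cup\{x+\alpha-\beta z\bar z-\gamma(1-z)(1-\bar z):\ \alpha,\beta,\gamma\in\{0,1\}\}.
\end{aligned}
$$
The main results of [18] are the following.

**Theorem 1.2.** *Let $G$ be 3-constructible, with $p_1^2=1$, $p_2^2=z\bar z$ and $p_3^2=(1-z)(1-\bar z)$. Then $I_G$ expands in $\mathcal A(S_\triangle)$.*

**Theorem 1.3.** *Let $G$ be a connected minor of a box ladder, with $p_1^2=p_2^2=0$. Then $I_G$ expands in*

1. *$\mathcal A(S_\square)$, for $s=1$, $t=x$, $p_3^2=z\bar z$ and $p_4^2=(1-z)(1-\bar z)$;*
2. *$\mathcal A(\{s,t,u,s+t,s+u,t+u,s+t+u\})$, for $p_3^2=s+t+u$ and $p_4^2=0$;*
3. *$\mathcal A(\{x,1+x\})$, for $s=1$, $t=x$ and $p_3^2=p_4^2=0$.*

We prove both for every order of the variables. As in [18], each coefficient is obtained as a linear combination of convergent integrals that are *linearly reducible* in suitable coordinates. This means that they can be integrated one variable at a time, with all letters at most linear in the next variable.

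The coordinates $y$, the quadric $Q$ and the idea of the recursion in section 2 are Panzer's. Like him, we use Brown's integration in one variable (lemma 3.2). The new steps are the invariant of proposition 3.7 and the treatment of the kinematics and constants in sections 3.4 and 3.5.

These steps adapt older ideas. The invariant is modelled on the Steinmann relations [19], and lemma 3.6 is a form of classical pinch analysis [12]. Varying a projection to discard letters is the principle of Brown's Fubini reduction [7]. For related work, see [2] on vanishing iterated variations and [17] on arrangements that are stable under convolution.

# 2 Parametric Feynman integrals

## 2.1 Adding edges

For $y=(y_0,y_1,y_2,y_3)$ and kinematic parameters $k_0,\dots,k_3$, set
$$
K=\sum_{i=0}^3k_iy_i,\qquad Q=y_0y_1+y_1y_2+y_1y_3+y_2y_3,\qquad d_i=\frac{\partial Q}{\partial y_i}\quad(i=1,2,3).
$$
With $e_i$ the unit vectors, we have $Q(y+\xi e_i)=Q+\xi d_i$.

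**Definition 2.1.** For $i=1,2,3$ and a new variable $\alpha$, consider the moves
$$
\mathsf V_i:(\psi,y)\mapsto(\psi,\ y+\alpha e_i),\qquad
\mathsf E_i:(\psi,y)\mapsto\Big((\alpha+d_i)\psi,\ \frac{\alpha y+Qe_i}{\alpha+d_i}\Big).
$$
A *construction* $W$ starts from $(\psi,y)=(1,\alpha_0e_0)$. It applies $\mathsf V_2$, then $\mathsf V_3$, then $\mathsf V_1$ or $\mathsf E_1$, and then any finite sequence of moves. At the end we put $\varphi=\psi K(y)$ and $\mathcal G_W=\psi+\varphi$, and define $I_W$ by (1.1).

The two moves replace $\psi Q$ by $\psi Q+\alpha\psi d_i$ and by $\alpha\psi Q$, respectively. By induction, $\psi$, $\psi y_i$ and $\psi Q$ are polynomials with non-negative coefficients, of degree at most one in each variable.

A *face* of such a polynomial is the coefficient of a monomial in some subset of its variables. For a graph put $\mathcal G_G=\psi+\varphi$. The spanning forest formulas for $\psi$ and $\varphi$ show that the polynomial of any connected minor of $G$ is a face of $\mathcal G_G$.

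**Lemma 2.2.** *The polynomial of $B_n$ is $\mathcal G_W$ for $W=(\mathsf V_2\mathsf V_3\mathsf E_1)^n$ and $k=(t,s,p_4^2,p_3^2)$. If $G$ is 3-constructible and $I_G\neq0$, then $\mathcal G_G$ is a face of some $\mathcal G_W$, where $W$ begins with $\mathsf V_2\mathsf V_3\mathsf V_1$ and $k_1,k_2,k_3$ are the squared external momenta.*

*Proof.* Let $q_e$ be the edge momenta. Then $\psi$ is the determinant of $\sum_e\alpha_eq_e^2$ as a quadratic form in the loop momenta, and $\varphi/\psi$ is its stationary value [15].

The first rung alone gives $\varphi/\psi=\alpha_0t$. Extending a rail adds $\alpha p_4^2$ or $\alpha p_3^2$, which is the move $\mathsf V_2$ or $\mathsf V_3$. A new rung with momentum $q$ replaces $K$ by
$$
y_1s+\alpha q^2+\sum_{j=0,2,3}y_j(P_j-q)^2,\qquad P_0=p_1+p_4,\quad P_2=p_4,\quad P_3=-p_3 .
$$
So $\psi$ is multiplied by the coefficient $\alpha+d_1$ of $q^2$, and the stationary value is $K-(\sum y_jP_j)^2/(\alpha+d_1)$. The differences of the $P_j$ have squares $0,0,s$, so Lagrange's identity gives
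$$
d_1K-\Big(\sum y_jP_j\Big)^2=(d_1y_1+y_2y_3)s=Qs .
$$
The stationary value is therefore $(\alpha K+Qs)/(\alpha+d_1)$. This is the move $\mathsf E_1$.

With three terminals and $y_0=0$, the same computation applies to every $i$. The move $\mathsf V_i$ advances terminal $i$ along a new edge, and $\mathsf E_i$ joins the other two terminals. Thus every graph built from a three-edge star by these moves gives the face $\alpha_0=0$ of a construction.

It remains to embed $G$ in such a graph. Since $I_G\ne0$, it has no self-loops or internal leaves. Follow its edge order, keeping terminals on the at most three *active* vertices, namely those already reached that are external or meet a later edge. If the active vertices and the ends of the next edge number at most three, move spare terminals to fresh vertices as needed and apply some $\mathsf E_i$. Otherwise the edge must have one new end and one end that ceases to be active, and we apply some $\mathsf V_i$. ∎

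## 2.2 Recursions

Up to scale, both moves increase a single coordinate of $y$. Let $i_1,\dots,i_N$ be the directions of the moves of $W$, and put
$$
Y_n=\xi_0e_0+\xi_1e_{i_1}+\dots+\xi_ne_{i_n}.
$$

**Lemma 2.3.** *There are integer linear forms $b_n,c_n$ in $(a,D/2)$ such that*
$$
I_W=\int\Omega\ K(Y_N)^{-\omega}\prod_{n=0}^N\xi_n^{c_n-1}\prod_{n=3}^NQ(Y_n)^{b_n}.
$$

*Proof.* We keep $y=\rho Y$, starting from $\rho=1$ and $\xi_0=\alpha_0$. For $\mathsf V_i$, put $\xi=\alpha/\rho$. For $\mathsf E_i$, put $\xi=\rho Q(Y)/\alpha$ and $Y'=Y+\xi e_i$. Then
$$
\alpha y+Q(y)e_i=\alpha\rho Y',\qquad\alpha+d_i(y)=\alpha\,\frac{Q(Y')}{Q(Y)},
$$
so the new scale is $\rho\,Q(Y)/Q(Y')$. Thus all $\alpha$, $\rho$ and $\psi$ are Laurent monomials in the $\xi_n$ and $Q(Y_n)$, where $Q(Y_2)=\xi_1\xi_2$. The substitution is a triangular bijection of the positive orthant. It is homogeneous of degree one and preserves the measure $\prod d\alpha/\alpha$. ∎

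Integrating at fixed $Y_n=y$, we obtain $I_W=\int f_NK^{-\omega}\,\Omega$. Here $f_3$ is $Q^{b_3}$ times a product of powers of the $y_i$, and
$$
f_n(y)=Q(y)^{b_n}\int_0^{y_i}f_{n-1}\big(y|_{y_i=\eta}\big)\,(y_i-\eta)^{c_n-1}\,d\eta,\qquad i=i_n.\tag{2.1}
$$
The integral over $y_3$ has almost the same shape. With $\Lambda=k_0y_0+k_1y_1+k_2y_2$ and $k_3>0$,
$$
I_W=k_3^{-\omega}\int_T\tilde f\Big(y_0,y_1,y_2,-\frac{\Lambda}{k_3}\Big)\,\Omega,\qquad
\tilde f(y)=\int_0^\infty f_N(y_0,y_1,y_2,\eta)\,(\eta-y_3)^{-\omega}\,d\eta.\tag{2.2}
$$
Here $T$ is the triangle $y_0,y_1,y_2>0$ in $\mathbb P^2$, and $\tilde f$ is homogeneous of degree $-3$.

Suppose that $I_W$ converges absolutely near given exponents. By Fubini's theorem these partial integrals converge for almost all $y$. In fact they converge and are analytic on the whole open orthant (with $y_3<0$ for $\tilde f$). To see this, write each $\xi_m$ as a fraction of the corresponding coordinate of $y$. The integrand is then a product of powers of polynomials in $y$ with non-negative coefficients, so a small complex change of $y$ alters it by a bounded factor.

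## 2.3 Divergences and minors

For a polynomial $\mathcal G=\sum_mg_m\alpha^m$ with positive coefficients, put
$$
J_{\mathcal G}(a,\lambda)=\int_{\mathbb R_+^n}\alpha^a\,\mathcal G^{-\lambda}\prod_e\frac{d\alpha_e}{\alpha_e}.
$$
This converges on the open cone where $\lambda>0$ and $a/\lambda$ is interior to the Newton polytope [16]. If the polytope is not full-dimensional, we set $J_{\mathcal G}=0$. For $\mathcal G=\psi+\varphi$ and $\lambda=D/2$, integration over the overall scale gives [13]
$$
J_{\mathcal G}=\frac{\Gamma(\omega)\Gamma(\lambda-\omega)}{\Gamma(\lambda)}\,I.\tag{2.3}
$$
The prefactor and its inverse expand in $\mathcal Z$, because Euler's constant cancels.

The first half of the next proof is the integration by parts of [16, 3]. The second half is a version of the familiar description of subgraph integrals as residues; see for instance [9].

**Lemma 2.4.** *Let $\mathcal G$ have coefficients in $\mathcal A$, degree at most one in each variable, and a full-dimensional Newton polytope. Suppose that $J_{\mathcal G}$ has Taylor coefficients in $\mathcal A$ at every integer point of its open cone. Then $J_{\mathcal G}$ expands in $\mathcal A$, and so does $J_A$ for every face $A$.*

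*Proof.* Let $\mu\cdot a-\kappa\lambda>0$ be a facet inequality of the cone, with integer coefficients. Rescale $\alpha_e$ by $r^{\mu_e}$ and differentiate at $r=1$:
$$
(\mu\cdot a-\kappa\lambda)\,J_{\mathcal G}(a,\lambda)=\lambda\sum_mg_m(\mu\cdot m-\kappa)\,J_{\mathcal G}(a+m,\lambda+1).
$$
In each non-zero term on the right, this facet form has grown by at least one and no other facet form has decreased. Finitely many such steps move any integer point into the cone. This proves the first claim.

Let $A$ be a face with respect to the variables $\beta_1,\dots,\beta_r$, with full-dimensional polytope in the remaining variables $\alpha$. Inverting some $\beta_e$ replaces their indices $a_e$ by $\lambda-a_e$. We may therefore assume that $\mathcal G=\sum_{m\in M}\beta^mA_m(\alpha)$, with all $A_m\ne0$ and $A_0=A$. The set $M$ spans $\mathbb R^r$.

Put $\nu=\sum_{m\in M}m$, take $(a,\lambda)$ in the cone of $A$, and substitute $\beta_e=e^{-\tau_e/\delta}$. As $\delta\downarrow0$,
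$$
\begin{aligned}
\delta^rJ_{\mathcal G}(a,\delta\nu,\lambda)&=\int\alpha^a\prod_e\frac{d\alpha_e}{\alpha_e}\int_{\mathbb R^r}e^{-\nu\cdot\tau}\Big(\sum_me^{-m\cdot\tau/\delta}A_m\Big)^{-\lambda}d\tau\\
&\longrightarrow J_A(a,\lambda)\int_{\{m\cdot\tau\ge0\ \forall m\in M\}}e^{-\nu\cdot\tau}\,d\tau .
\end{aligned}
$$
The last factor is a positive rational number.

To justify the limit, fix $C>|M|$ and let $m$ minimize $m\cdot\tau$. Bound the sum from below by the geometric mean of its terms $0$ and $m$, with weight $C\delta/\lambda$ on the latter. The integrand is then at most
$$
\alpha^aA^{-\lambda}(A/A_m)^{C\delta}\,e^{C\,m\cdot\tau-\nu\cdot\tau}.
$$
The last exponent is negative for $\tau\ne0$ and positively homogeneous. The other factors have an integrable bound for small $\delta$, because the cone of $A$ is open. So dominated convergence applies.

In particular, the subspace of points $(a,\delta\nu,\lambda)$ lies in no polar hyperplane of $J_{\mathcal G}$. Restricting to it and extracting the coefficient of $\delta^{-r}$ preserve the property of expanding in $\mathcal A$. ∎

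It remains to study $I_W$ at integer points of convergence. From now on, statements about $f_n$, $\tilde f$ and $I_W$ refer to each Taylor coefficient at such a point.

# 3 Hyperlogarithms

## 3.1 Preliminaries on iterated integrals

Where its letters have normal crossings, each branch of a polylogarithm is a polynomial in their logarithms and inverses, with holomorphic coefficients. In particular it has an expansion in $x_1$ and $\log x_1$. The coefficients are polylogarithms whose letters divide the lowest coefficients, in $x_1$, of the original letters.

Iterating in the order $x_1\ll\dots\ll x_n$ gives a series with numerical coefficients. If these lie in $\mathcal Z[i\pi]$, we speak of an *MZV expansion*. The *leading coefficient* of a rational function is the first coefficient of its series.

**Lemma 3.1.** *If $F\in\mathcal B(S)$ has an MZV expansion, then $F\in\mathcal A(S)[i\pi]$. If $F$ is also real near the base point, then $F\in\mathcal A(S)$.*

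*Proof.* Write $F=\sum c_jF_j$, where $c_j\in\mathbb C$ and the $F_j$ are products of the generators of $\mathcal A(S)$. The $F_j$ have rational expansions. Applying a $\mathbb Q$-linear projection $\mathbb C\to\mathcal Z[i\pi]$ to the $c_j$ does not change the expansion, and hence does not change $F$. In the real case, project to $\mathcal Z=\mathcal Z[i\pi]\cap\mathbb R$. ∎

We use Brown's integration method [6, 7] in the following form.

**Lemma 3.2.** *Let $F(\xi,p)$ be a polylogarithm whose letters are at most linear in $\xi$, with zeros among $\sigma_0=0,\sigma_1,\dots,\sigma_n\in\mathbb Q(p)$. Let $I(p)$ be a convergent integral of $F\,d\xi$ between two of the points $\sigma_j,\infty$, or a coefficient of the expansion of $F$ at $\xi=\infty$.*

*(a) The function $I$ is a polylogarithm. Its letters are the $\xi$-independent letters of $F$ and the factors of the numerators and denominators of the $\sigma_i-\sigma_j$.*

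*(b) Fix an order of $p$. If $F$ has an MZV expansion for $\xi\ll p$, and every $\sigma_i-\sigma_j$ with $i\ne j$ has leading coefficient $\pm1$, then $I$ has an MZV expansion.*

This follows from [6], summarized in [4, Theorems 1, 2 and 4], as follows. Write $F$ as a sum of products of rational functions, hyperlogarithms in $\xi$ and polylogarithms in $p$. In case (b), lemma 3.1 allows coefficients in $\mathcal Z[i\pi]$. Partial fractions and integration by parts leave regularized values of hyperlogarithms, which are iterated integrals on $\mathfrak M_{0,n+2}$.

In case (b), the three differences of three points cannot have the same order of magnitude, because $\pm1\pm1\pm1\ne0$. So the points $\sigma_j,\infty$ tend to a maximally degenerate curve with unit tangent vectors. The regularized limits at such a base point lie in $\mathcal Z[i\pi]$.

Letters that are not singularities can be discarded. This is part of Aomoto's characterization of polylogarithms by their monodromy [1], and we include a direct proof.

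**Lemma 3.3.** *If every branch of $F\in\mathcal B(S\cup\{\ell\})$ is holomorphic at the generic points of $\ell=0$, then $F\in\mathcal B(S)$.*

*Proof.* Variations lower the weight of an iterated integral, and a single-valued one is constant because it grows only logarithmically. So the branches of a non-zero iterated integral span a non-zero constant. In particular:

$(*)$ An iterated integral all of whose branches vanish at one point is zero.

Evaluating the coefficients of a relation at a generic point, we see from $(*)$ that $\mathbb C$-independent iterated integrals are independent over the rational functions.

Write $F=\sum r_jL_j$ with rational functions $r_j$, iterated integrals $L_j$ and as few terms as possible. Both families are then $\mathbb C$-independent. Each branch of $F$ has zero variation around $\ell=0$, so the same holds for each $L_j$. Having logarithmic growth, all branches of $L_j$ are holomorphic there. If some $r_j$ had a pole on $\ell=0$, the leading polar coefficient of $F$ would contradict $(*)$.

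Finally write $dL_j=\sum_fL_{j,f}\,d\log f$. The forms $d\log f$ are $\mathbb C$-independent, so the same argument shows that all branches of the $L_{j,f}$ are holomorphic on $\ell=0$. By induction on the weight they lie in $\mathcal L(S)$. The residue $L_{j,\ell}$ vanishes on $\ell=0$ on every branch, so it is zero by $(*)$. ∎

## 3.2 Local splitting

**Definition 3.4.** A multivalued function *splits* at a point along hypersurfaces $Z_1,\dots,Z_r$ if the point has a neighbourhood $V$ with the following property. Every germ in $V$ of every branch is a sum $F_1+\dots+F_r$, where $F_j$ can be continued along all paths in $V\setminus Z_j$.

If no $Z_j$ contains the point, then all branches are holomorphic there.

**Example 3.5.** The integral over $0<\xi<1$ of $\log(\xi-\sigma)\log(\xi-\sigma')$ has the letter $\sigma-\sigma'$. The integral of $\log(\xi-\sigma)+\log(\xi-\sigma')$ does not. It suffices to have such a sum near the collision, as we show next.

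Let $F(\xi,p)$ be as in lemma 3.2. We call the graphs of the $\sigma_j$, now including $\infty$, *sections*.

**Lemma 3.6.** *Let $I(p)=\int_{\sigma}^{\sigma'}F\,d\xi$ be a convergent integral between two sections, and let all sections be regular maps to $\mathbb P^1$ at $p_0$. Suppose that $F$ splits at each point $(q,p_0)$ along sets $Z$, each consisting of some sections through that point and a hypersurface $H_Z$ independent of $\xi$. Then $I$ splits at $p_0$ along the sets*
$$
H_Z\cup\bigcup\{\sigma_i=\sigma_j\}.
$$
*The union runs over pairs of distinct sections through $(q,p_0)$, each of which belongs to $Z$ or is an endpoint.*

*Proof.* After a constant Möbius transformation, all sections are finite at $p_0$. We first remove the moving endpoints. Let $\Delta$ be the variation around $\xi=\sigma$, which is nilpotent on $F$, and put
$$
\theta=\frac1{2\pi i}\log\frac{\xi-\sigma}{\xi-\sigma'},\qquad
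\widehat F=\sum_{n\ge0}(-1)^n\binom{\theta+n}{n+1}\Delta^nF .
$$
Since $\theta$ increases by $1$ around $\sigma$, the sum for $\Delta\widehat F$ telescopes to $F$. Hence the integral of $F$ from $\sigma$ to a fixed generic point $b$ equals the integral of $\widehat F$ over a loop from $b$ around $\sigma$. The small circle contributes nothing, because the integral converges. Treat $\sigma'$ in the same way.

Analytic continuation along a generic path only deforms these loops. So every branch of $I$ is a linear combination of integrals, over loops based at $b$, of branches of $F$ times powers of $\theta$.

Cover $\mathbb P^1$ by finitely many discs such that the splitting at the centre $q$ holds on each disc, and its closure contains no $\sigma_j(p_0)$ other than $q$. Choose a neighbourhood $V$ of $p_0$ over which each section stays in its own disc and avoids $b$ and the other discs. Cut the loops into paths that lie in single discs. Their endpoints are fixed and meet no section over $V$.

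On each of these paths, split the integrand. The integral of one summand can be continued by dragging the path inside its disc, as long as $p\notin H_Z$ and the singular points of that summand and of $\theta$ in the disc remain distinct. ∎

## 3.3 Linear reducibility of the recursion

In the coordinates $h=y_0$ and $w=(y_1-y_0,\,y_2,\,y_3)$, the three directions become symmetric. For $\{i,j,l\}=\{1,2,3\}$ we have $d_i=h+w_j+w_l$ and
$$
Q=w_id_i+(w_j+h)(w_l+h)=(w_i+h)d_i+w_jw_l=d_jd_l-w_i(w_i+h).\tag{3.1}
$$
Let
$$
S_0=\{h,Q\}\cup\{w_i,\ w_i+h,\ d_i:\ i=1,2,3\},\qquad U=\Big\{Q\prod_iw_i(w_i+h)\ne0\Big\}.
$$

**Proposition 3.7.** *The functions $f_n$ and $\tilde f$ lie in $\mathcal B(S_0)$ and have MZV expansions in every order of the $y_i$ (with $-y_3$ in place of $y_3$ for $\tilde f$). At every point of $U$ they split along*
$$
\{hd_1=0\},\qquad\{hd_2=0\},\qquad\{hd_3=0\}.
$$

*Proof.* The claims hold for $f_3$ and survive multiplication by $Q^{\pm1}$ and $\log Q$. Consider an integration in direction $i$ in (2.1) or (2.2). With the integration variable shifted to the coordinate $w_i$, the sections are
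$$
0,\quad-h,\quad\tau_j=-h-w_l,\quad\tau_l=-h-w_j,\quad\sigma_Q=-\frac{(w_j+h)(w_l+h)}{d_i},\quad\infty,\quad w_i .
$$
Here $\tau_j,\tau_l,\sigma_Q$ are the zeros of $d_j,d_l,Q$, and $w_i$ comes from the kernel. By (3.1), every difference of two finite sections is, up to sign, a Laurent monomial in $S_0$. The single exception is $\tau_j-\tau_l=w_j-w_l$.

All these polynomials have coefficients $\pm1$ in the variables $y$. By lemma 3.2, the integral lies in $\mathcal B(S_0\cup\{w_j-w_l\})$ and has MZV expansions in every order.

Now apply lemma 3.6 at a point of $U$. Among the letters that do not depend on the integration variable, only $h$ and $d_i$ can vanish there. Sections can meet only in the following ways.

- The sections $0$ and $-h$ meet on $h=0$.
- The sections $\sigma_Q$ and $\infty$ meet on $d_i=0$.
- Two or three of $\tau_j,\tau_l,w_i$ meet.

The first two cases contribute only $\{hd_i=0\}$. In the third case, the argument of the previous function is again a point of $U$, so that function splits. Each summand is singular on at most one of $\tau_j$ and $\tau_l$, and neither of these is an endpoint. Since $w_i-\tau_j=d_j$, the summand singular on $\{hd_j=0\}$ contributes $\{hd_j=0\}$ again. The same holds for the other two summands.

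The integral therefore splits as claimed. A generic point of $w_j=w_l$ lies in $U$ and has $hd_1d_2d_3\neq0$, so lemma 3.3 removes the letter $w_j-w_l$. ∎

## 3.4 Kinematics

In this section $k=(x,\,1,\,(1-z)(1-\bar z),\,z\bar z)$. By (2.2), $I_W$ is an integral of $\tilde f$ over a triangle in the plane $\Pi=\{K=0\}\subset\mathbb P^3$, where
$$
K=(1+x)h+w_1+(1-z)(1-\bar z)\,w_2+z\bar z\,w_3 .
$$

The alphabet $S_0$ defines ten planes and a quadric. By (3.1), each plane other than $h=0$ meets the quadric in two lines, and each of these lies in another of the ten planes. So the pairwise intersections of the eleven surfaces consist of the lines common to two planes and the conic $h=Q=0$. We call these curves *edges*.

Two edges can meet only at a *vertex*, that is, a point on three independent planes. Solving the equations $w_i\in\{0,-h\}$ and $w_j+w_l=-h$ gives all vertices:

| $h$ | $w$ | number | letters dividing $K$ |
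|---|---|---|---|
| $1$ | $\{0,-1\}^3$ | 8 | $x+\alpha-\beta z\bar z-\gamma(1-z)(1-\bar z)$ |
| $0$ | permutations of $(1,0,0)$ | 3 | $z,\ \bar z,\ 1-z,\ 1-\bar z$ |
| $0$ | permutations of $(1,-1,0)$ | 3 | $1-z-\bar z,\ 1-z\bar z,\ z\bar z-z-\bar z$ |
| $0$ | permutations of $(1,1,-1)$ | 3 | not needed |
| $1$ | $(-\frac12,-\frac12,-\frac12)$ | 1 | not needed |

The four vertices in the last two rows lie in $U$. Every straight edge contains one of the first fourteen.

The plane $\Pi$ meets the conic $h=Q=0$ in the point $w=(-z(1-z),\,z,\,1-z)$ and its image under $z\leftrightarrow\bar z$. Finally, $Q=\sum_{i<j}(w_i+\frac h2)(w_j+\frac h2)+\frac{h^2}4$. Its dual form, evaluated on $K$, is
$$
(2x+z+\bar z-2z\bar z)^2-(z-\bar z)^2=4(x+z-z\bar z)(x+\bar z-z\bar z),
$$
and this vanishes exactly when $\Pi$ touches the quadric. We have now met every letter of $S_\square$.

**Proposition 3.8.** *We have $I_W\in\mathcal B(S_\square)$.*

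*Proof.* Fix a complex point $p_0=(x,z,\bar z)$ at which no letter of $S_\square$ vanishes. Near $p_0$, the eleven surfaces cut out ten distinct lines and a smooth conic in $\Pi$. Their intersection points, which we call *special*, are the points where $\Pi$ meets the edges. They are rational in the kinematics and regular at $p_0$. Two of them can coincide at $p_0$ only in one of the four vertices in $U$.

*Coordinates.* The conic has a rational point, so it has a parametrization over $\mathbb Q(x,z,\bar z)$ that is regular at $p_0$. Send a generic point $c$ of the conic and its tangent to infinity. This gives affine coordinates $(r,v)$, regular at $p_0$, in which the conic is $v=r^2$. For generic $c$, no line is vertical at $p_0$, all special points are finite, and distinct special points have distinct $r$.

We integrate over $v$ and then over $r$. The sections of the first integration are the eleven curves and $\infty$. Those of the second are the $r$-coordinates of the special points and $\infty$. All are rational, so lemma 3.2(a) applies to both.

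*Endpoints.* Start from generic real kinematics with $k_3>0$ small, so that $y_3=-\Lambda/k_3$ is large and negative. Cut $T$ along $y_0=y_1$ into two triangles. Apart from its own sides, each of them meets the eleven curves only at its corners. In particular $c$ lies outside both.

The inner integrals therefore run between sides. They are analytic in $r$ except at the projections of the corners, which are the endpoints of the outer integrals. The corners lie on $y_1y_2=0$, hence outside $U$, and the only side that can meet $U$ is $h=0$.

*Singularities.* Apply lemma 3.6 to an inner integral at $(r_0,p_0)$ with $r_0$ finite. Sections meet only if the line $r=r_0$ contains a special point $P$, which is then unique.

- If $P$ is not a vertex, it lies on a single edge. For nearby kinematics the curves through it still meet in one point $P(p)$. The inner integral is singular only on $r=r(P(p))$.
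- If $P$ is a vertex, it lies in $U$, and we use the splitting of proposition 3.7. The singular locus of one summand, together with the endpoints through $P$, consists of at most the two lines $h=0$ and $d_i=0$. So its integral is singular at most on the $r$-coordinate of their intersection.

Thus the inner integral splits at every $(r_0,p_0)$ into summands with at most one singular section each, and with no singularity independent of $r$. This also holds at $r_0=\infty$, since no sections meet for large finite $r$. An endpoint of the outer integral can pass through $(r_0,p_0)$ only in the first case, and then it is that very section.

By lemma 3.6, every branch of the outer integral is holomorphic at $p_0$. Since $p_0$ was arbitrary, lemma 3.3 removes all letters outside $S_\square$. ∎

## 3.5 Periods

The constants, and the cases with fewer off-shell legs, reduce to one explicit double integral. Let
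$$
\begin{aligned}
S_1&=\{y_0,\ y_1,\ y_2,\ y_1-y_0,\ y_0+y_2,\ y_1+y_2\},\\
S_2&=\{k_0,\ k_1,\ k_2,\ k_0+k_1,\ k_2-k_0,\ k_2-k_1,\ k_2-k_0-k_1\}.
\end{aligned}
$$
The set $S_1$ consists of the letters of $S_0$ that do not involve $y_3$.

**Lemma 3.9.** *Let $C=\int_T\Omega\sum_{j,m}g_{jm}\Lambda^j\log^m\Lambda$ be an absolutely convergent projective integral with finitely many terms. Suppose that the $g_{jm}\in\mathcal B(S_1)$ are analytic on the open orthant, are homogeneous up to logarithms, and have MZV expansions in every order.*

*Then $C\in\mathcal B(S_2)$. Moreover, $C$ has an MZV expansion in any ordered kinematic coordinates in which the members of $S_2$ have leading coefficient $\pm1$. The same holds for $k_2=0$, with the alphabet $\{k_0,k_1,k_0+k_1\}$.*

*Proof.* Set $y_1=1$, which by homogeneity preserves the MZV expansions. The finite singular points in $y_0$ are
$$
0,\quad1,\quad-y_2,\quad-\frac{k_1+k_2y_2}{k_0}.
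$$
The lowest coefficients in $y_2$ of their differences are, up to sign, Laurent monomials in $S_2$. The finite singular points in $y_2$ are the zeros of these differences:
$$
0,\quad-1,\quad-\frac{k_1}{k_2},\quad-\frac{k_0+k_1}{k_2},\quad\frac{k_1}{k_0-k_2}.
$$
Their differences are again, up to sign, Laurent monomials in $S_2$. Apply lemma 3.2 twice. For $k_2=0$, omit the two points with denominator $k_2$. ∎

**Proposition 3.10.** *At integer points of convergence, the Taylor coefficients of $I_W$ lie in the three algebras of theorem 1.3 for*
$$
k=(x,1,(1-z)(1-\bar z),z\bar z),\qquad k=(t,s,s+t+u,0),\qquad k=(x,1,0,0),
$$
*respectively, in every order of the variables.*

*Proof.* The coefficients are real. By lemma 3.1 it suffices to establish the alphabet and an MZV expansion.

Suppose first that $k_3=0$. Then $I_W=\int_Tg\,\Lambda^{-\omega}\,\Omega$ with $g=\int_0^\infty f_N\,dy_3$. The proof of proposition 3.7 applies to $g$, with kernel $1$. Since $g$ does not depend on $y_3$, lemma 3.3 places it in $\mathcal B(S_1)$. Lemma 3.9 now gives the second and third cases.

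In the first case the alphabet is given by proposition 3.8. To find the constants, expand $\tilde f$ at $y_3=-\infty$. The coefficients lie in $\mathcal B(S_1)$. They have MZV expansions by lemma 3.2(b) and the list of sections in proposition 3.7.

We may insert this expansion into (2.2) and integrate term by term. Indeed, blow up the three corners of $T$. The lines of $S_1$ and the exceptional curves then have normal crossings. Since $\Lambda>0$ on the closed triangle, each linear letter involving $y_3=-\Lambda/k_3$ is $y_3$ times a unit for small $k_3$. Also
$$
Q=y_3(y_1+y_2)\Big(1+\frac{y_1}{y_1+y_2}\cdot\frac{y_0+y_2}{y_3}\Big),
$$
and the last factor is a unit near the blown-up triangle. So in finitely many charts the integrand is a polynomial in logarithms whose coefficients are convergent Laurent series in $k_3$ and two local coordinates. Integrability excludes negative powers of the two coordinates, which justifies termwise integration.

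We obtain a locally uniformly convergent series
$$
I_W=\sum_{j,m}k_3^{\,j}\log^m\!k_3\ C_{jm}(k_0,k_1,k_2),
$$
with each $C_{jm}$ as in lemma 3.9. Substitute $k_3=z\bar z$ and $k_2=(1-\bar z)-z(1-\bar z)$, and expand in $z$. At $z=0$ the letters of $S_2$ become
$$
x,\quad1+x,\quad\bar z,\quad1-\bar z,\quad x+\bar z,\quad1-x-\bar z
$$
up to sign. So $I_W$ has an MZV expansion in both orders that begin with $z$.

For the order $x\ll z\ll\bar z$, put $\xi=z/x$ and expand in $x$ at fixed $\xi$. The only letters vanishing identically on $x=z=0$ are $x$, $z$, $x+z-z\bar z$ and $x-z\bar z$. So the coefficients are polylogarithms in $(\xi,\bar z)$ with finite singular points $\xi=0$, $1/\bar z$ and $-1/(1-\bar z)$. The differences of these points have leading coefficient $\pm1$.

The letters cross normally at $\xi=0$ and at $\xi=\infty$. Hence the expansions there are those for $z\ll x\ll\bar z$ and for $x\ll z\ll\bar z$, respectively. Lemma 3.2(b) carries the MZV property from the first to the second. The remaining three orders follow from the symmetry $z\leftrightarrow\bar z$. ∎

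## 3.6 Proof of the main theorems

*Proof of theorem 1.3.* By lemma 2.2 the ladder is a construction. In case 2 we first reflect it, so that the lightlike leg corresponds to $k_3$.

Its Newton polytope is full-dimensional in all three cases. Indeed, any two edges of the ladder lie on a common cycle, so some pair of spanning trees differs by exchanging them. The exponents of $\psi$ therefore span a hyperplane of constant degree, and $\varphi\neq0$ has a different degree.

Proposition 3.10, equation (2.3) and lemma 2.4 now prove the theorem for the ladder and all its connected minors. ∎

*Proof of theorem 1.2.* We may assume that $I_G\neq0$. Take $W$ from lemma 2.2, with the terminals numbered so that $k$ is as in section 3.4. After three moves its polynomial is $1$ plus a linear form involving all four variables, so its Newton polytope is full-dimensional. Each further move gives $\mathcal G+\alpha k_i\psi$ or $\alpha\mathcal G+\psi(d_i+k_iQ)$, which preserves this property.

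By proposition 3.10, equation (2.3) and lemma 2.4, $I_G$ expands in $\mathcal A(S_\square)$. It does not depend on $x$. Lemmas 3.3 and 3.1 therefore place its coefficients in $\mathcal A(S_\triangle)$. ∎

**Remark 3.11 (linear reducibility).** Every integration above was an instance of lemma 3.2, which proves the linear reducibility asserted in section 1.3. The moving centre $c$ served only to exclude letters. For a computation one can follow (2.1) by integrating $y_3,y_0,y_2$ at $y_1=1$. This projects from the corner $y_1=y_2=0$, which lies on the conic, and all singular points remain rational.

For three-point functions one can also set $y_0=0$ from the start. The proof of proposition 3.7 is unchanged, except that the sections $0$ and $-h$ coincide. The last integration is linear because the two points $h=Q=K=0$ are rational.

# References

1. K. Aomoto, *Fonctions hyperlogarithmiques et groupes de monodromie unipotents*, J. Fac. Sci. Univ. Tokyo 25 (1978).
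2. M. Berghoff and E. Panzer, *Hierarchies in relative Picard–Lefschetz theory*, arXiv:2212.06661.
3. C. Berkesch, J. Forsgård and M. Passare, *Euler–Mellin integrals and A-hypergeometric functions*, arXiv:1103.6273.
4. C. Bogner and F. Brown, *Feynman integrals and iterated integrals on moduli spaces of curves of genus zero*, Commun. Number Theory Phys. 9 (2015), arXiv:1408.1862.
5. C. Bogner and M. Lüders, *Multiple polylogarithms and linearly reducible Feynman graphs*, arXiv:1302.6215.
6. F. Brown, *Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$*, Ann. Sci. Éc. Norm. Supér. 42 (2009).
7. F. Brown, *The massless higher-loop two-point function*, Commun. Math. Phys. 287 (2009), arXiv:0804.1660.
8. F. Brown, *On the periods of some Feynman integrals*, arXiv:0910.0114.
9. G. Brunello, V. Chestnov and B. Page, *Differential equations for Feynman integrals from higher residue pairings*, arXiv:2611.32544.
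10. L. Cesinger, A. Kardos, M. Klann, S. Moch and O. Schnetz, *Pushing Feynman integrals to higher loops via direct parametric integration*, arXiv:2611.39615.
11. K.-T. Chen, *Iterated path integrals*, Bull. Amer. Math. Soc. 83 (1977).
12. R. J. Eden, P. V. Landshoff, D. I. Olive and J. C. Polkinghorne, *The Analytic S-Matrix*, Cambridge University Press, 1966.
13. R. N. Lee and A. A. Pomeransky, *Critical points and number of master integrals*, JHEP 11 (2013) 165, arXiv:1308.6676.
14. B. Moore and K. Yeats, *Graph minors and the linear reducibility of Feynman diagrams*, arXiv:1708.01691.
15. N. Nakanishi, *Graph Theory and Feynman Integrals*, Gordon and Breach, 1971.
16. L. Nilsson and M. Passare, *Mellin transforms of multivariate rational functions*, J. Geom. Anal. 23 (2013).
17. T. Oshima, *Stable hyperplane arrangements*, arXiv:2510.11099.
18. E. Panzer, *Feynman integrals and hyperlogarithms*, PhD thesis, Humboldt-Universität zu Berlin, 2015, arXiv:1506.07243.
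19. O. Steinmann, *Wightman-Funktionen und retardierte Kommutatoren II*, Helv. Phys. Acta 33 (1960).
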